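# Adequacy for Higher-Order Quantum Computation via Discounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasuo and Hoshino interpret a quantum λ-calculus with the ! modality and recursion in a realizability model built from Geometry of Interaction, and show that the interpretation is adequate. We give a shorter proof of their theorem, for the same language and the same model. Each function call in the interpretation is multiplied by a scalar $s\le 1$. For $s<1$, soundness alone forces divergence to denote zero, and continuity of realizers carries this conclusion to $s=1$. The proof needs no logical relation and no normalization theorem. Soundness is obtained from an inductive invariant, which also removes the need for subject reduction, semantic substitution and coherence of typing derivations. The argument determines every label of the tree that a program denotes, and adequacy follows by summing the labels.

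## 1. Introduction

### 1.1. Semantics of Quantum λ-Calculi

A quantum λ-calculus combines higher-order classical control with quantum data, and uses linear types to prevent the data from being copied [18]. Hasuo and Hoshino [8] give a denotational model of such a calculus, called Hoq, with duplicable values, subtyping and recursion. Types are partial equivalence relations over a combinatory algebra that comes from Geometry of Interaction (GoI). A closed program of type $\mathtt{bit}$ yields an infinite binary tree with real labels.

Their main theorem is *adequacy* [8, Corollary 6.9]: the sums of the labels on the left and right edges are the total weights with which the program evaluates to true and to false.

### 1.2. Proofs of Adequacy

Adequacy proofs usually have two halves. Soundness shows that the denotation accounts for every terminating computation. The second half shows that it contains nothing more.

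The classical tool for the second half is a logical relation between denotations and terms [16]; see [10] for a recent treatment with effects. Another route bounds the unfolding of recursion, proves that the bounded programs terminate, and compares their reductions with those of the original program. It is taken in [17] and, for a quantum calculus, in [13]. The work [4] derives adequacy from equational laws and an infinitary continuity rule.

The proof in [8] follows the classical route. Its soundness half rests on subject reduction, on semantic lemmas for substitution and evaluation contexts, and on a coherence theorem proved with an auxiliary type system. Its second half constructs a $\top\top$-lifted logical relation, shows that it contains $\bot$ and is closed under suprema, and proves its basic lemma [8, §6 and Appendices B, E, F].

### 1.3. Contributions

We obtain the second half from the first. Consider the definition $f\,x=f\,x$. Its semantic equation $g=g$ has every function as a solution, so soundness says nothing about it. If each call costs a factor $s<1$, the equation becomes $g=s\cdot g$, and all labels of $g$ must vanish. The proof applies this observation to an arbitrary program, in three steps.

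1. We insert $s$ into the interpretation of application. Every label depends continuously on $s$ (Lemma 5.3).
2. We prove soundness once, for all $s$ (Lemmas 6.3 and 6.4).
3. A label that belongs to no terminating computation is then at most $s^j$ for every $j$. It vanishes for $s<1$, and therefore for $s=1$ (Proposition 6.5 and Theorem 6.6).

The ingredients have precedents. Discounting is a standard way to make solutions unique in dynamic programming [3]. Denotations that count steps appear in the metric and guarded models of PCF [6, 14]. Scalars serve as step counters in [11, 5], where running times are extracted with the help of an adequacy theorem. The closest use of our limit is by Magnot [12], who weights the executions of finitary quantum control systems by $q^n$ and recovers the least fixed point as $q\to1$. Our invariant adapts the familiar correspondence between closures and terms [15]. What we add is the use of a discount to derive adequacy of a given higher-order model.

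### 1.4. Organization of the Paper

In §§2–5 we recall the definitions of [8], establish the elementary properties that we need, and introduce the discount. The adequacy proof is in §6. No lemma of [8] is assumed. Appendix A checks that the model exists, which the statement of the theorem already presupposes.

## 2. Preliminaries

### 2.1. Quantum Computation

We write $\mathrm{DM}_m$ for the set of positive $m\times m$ matrices of trace at most $1$, so that $\mathrm{DM}_1=[0,1]$. We put $\rho\sqsubseteq\rho'$ when $\rho'-\rho$ is positive. A *quantum operation* is a completely positive, trace-nonincreasing linear map. Quantum operations are ordered pointwise.

For a state $\rho$ of $n+1$ qubits, a chosen qubit $i$ and $b\in\{0,1\}$, we put $\rho_b=\langle b_i|\rho|b_i\rangle\in\mathrm{DM}_{2^n}$.

Throughout, *continuous* means monotone and preserving suprema of increasing sequences.

### 2.2. Realizability

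An *affine linear combinatory algebra* is a set with a binary application, a unary operation $!$, and elements satisfying
$$
\begin{gathered}
\mathsf Bxyz=x(yz),\quad \mathsf Cxyz=xzy,\quad \mathsf Ix=x,\quad \mathsf Kxy=x,\\
\mathsf Wx\,!y=x\,!y\,!y,\quad \mathsf D\,!x=x,\quad \delta\,!x=\,!!x,\quad \mathsf F\,!x\,!y=\,!(xy).
\end{gathered}
$$
An *expression* is a term built from variables and fixed elements by application and $!$. Affine λ-terms abbreviate expressions in the usual way. Let $\mathsf P=\lambda xyz.zxy$.

A *PER* is a symmetric and transitive relation on the algebra. Its equivalence classes are its *points*. An arrow $X\to Y$ is a function on points of the form $[x]\mapsto[ax]$, and $a$ is called a *code* of it. PERs form a linear category, that is, a symmetric monoidal closed category with a linear exponential comonad. This category has binary products and coproducts [2, 9]. The structure is as follows.

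| Object | Representatives | Points |
|---|---|---|
| $\mathrm I$ | $\mathsf I$ | a single point $*$ |
| $X\boxtimes Y$ | $\mathsf Pxy$ | pairs of points |
| $X+Y$ | $\mathsf{PK}x$, $\ \mathsf P(\mathsf{KI})y$ | tagged points $\kappa_0x$, $\kappa_1y$ |
| $X\multimap Y$ | codes | arrows $X\to Y$ |
| $!X$ | $!x$ | the points of $X$ |

The last row holds because $\mathsf D\,!x=x$. With this identification, $!h$ acts on points as $h$ does. Dereliction, comultiplication and the maps that distribute $!$ over $\mathrm I$, $\boxtimes$ and $+$ act as identities. Contraction copies a point and weakening discards it.

The basic operations on arrows act on codes $a,a'$ by expressions:
$$
\begin{array}{ll@{\qquad}ll}
\text{composition} & \mathsf Ba'a & \text{transposition} & \lambda xy.\,a(\mathsf Pxy)\\
! & \mathsf F\,!a & \boxtimes & \lambda z.\,z(\lambda xy.\,\mathsf P(ax)(a'y))\\
\multimap & \lambda hx.\,a'(h(ax)) & \text{cotupling} & \lambda z.\,z(\lambda ix.\,i\,a\,a'x).
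\end{array}\tag{1}
$$

## 3. The Language Hoq

### 3.1. Syntax

**Definition 3.1 (Types and terms).** With $b$ ranging over $\{0,1\}$,
$$
\begin{aligned}
A,B&::=n\text{-}\mathtt{qbit}\mid\ !A\mid A\multimap B\mid\top\mid A\boxtimes B\mid A+B,\\
M,N&::=x\mid c\mid *\mid\lambda x^A.M\mid MN\mid\langle M,N\rangle\mid\mathtt{inj}^B_b M\\
&\quad\mid\mathtt{let}\ {*}=M\ \mathtt{in}\ N\mid\mathtt{let}\ \langle x_0,x_1\rangle=M\ \mathtt{in}\ N\\
&\quad\mid\mathtt{match}\ M\ \mathtt{with}\ (x_b\mapsto N_b)_b\mid\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ N.
\end{aligned}
$$
Binders and injections carry type labels, which we mostly omit. Put $\mathtt{bit}=\top+\top$ and $\bar b=\mathtt{inj}_b\,*$. Thus $\bar0$ is true and $\bar1$ is false. The constants $c$ and their default types $A_c$ are:

- $\mathtt{new}_\rho:n\text{-}\mathtt{qbit}$, for $\rho\in\mathrm{DM}_{2^n}$;
- $U:n\text{-}\mathtt{qbit}\multimap n\text{-}\mathtt{qbit}$, for a unitary $U$ on $n$ qubits;
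- $\mathtt{cmp}_{m,n}:m\text{-}\mathtt{qbit}\boxtimes n\text{-}\mathtt{qbit}\multimap(m+n)\text{-}\mathtt{qbit}$;
- $\mathtt{meas}^{n+1}_i:(n+1)\text{-}\mathtt{qbit}\multimap\ !\mathtt{bit}\boxtimes n\text{-}\mathtt{qbit}$, for $n\ge1$;
- $\mathtt{meas}^1_1:1\text{-}\mathtt{qbit}\multimap\ !\mathtt{bit}$.

**Definition 3.2 (Typing).** The subtyping $!^nA<:\,!^mB$ is derived when $n>0$ or $m=0$, and one of the following holds:

- $A$ and $B$ are the same base type;
- $A$ and $B$ have the same binary connective and their components are related by $<:$, contravariantly on the left of $\multimap$ and covariantly elsewhere.

The typing rules are these.

| Premises | Conclusion |
|---|---|
| $x:A$ is in the context; $\ A<:A'$ | $x:A'$ |
| $!A_c<:A$ | $c:A$ |
| none | $*:\ !^n\top$ |
| $x:A\vdash M:B$; $\ A'<:A$ | $\lambda x^A.M:\ !^n(A'\multimap B)$ |
| $M:A\multimap B$; $\ N:C$; $\ C<:A$ | $MN:B$ |
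| $M:\ !^nA_0$; $\ N:\ !^nA_1$ | $\langle M,N\rangle:\ !^n(A_0\boxtimes A_1)$ |
| $M:\ !^nA_b$; $\ B<:A_{1-b}$ | $\mathtt{inj}^B_bM:\ !^n(A_0+A_1)$ |
| $M:\top$; $\ N:C$ | $\mathtt{let}\ {*}=M\ \mathtt{in}\ N:C$ |
| $M:\ !^n(A_0\boxtimes A_1)$; $\ x_0:\ !^nA_0,\ x_1:\ !^nA_1\vdash N:C$ | $\mathtt{let}\ \langle x_0,x_1\rangle=M\ \mathtt{in}\ N:C$ |
| $M:\ !^n(A_0+A_1)$; $\ x_b:\ !^nA_b\vdash N_b:C$ for both $b$ | $\mathtt{match}\ M\ \mathtt{with}\ (x_b\mapsto N_b)_b:C$ |
| $f:\ !(A\multimap B),\ x:A\vdash M:B$; $\ f:\ !(A\multimap B)\vdash N:C$ | $\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ N:C$ |

The context of a premise is part of the context of the conclusion, extended by the variables shown. A variable of the conclusion's context must have a $!$-type in three cases: when two premises share it (the branches of a match count as one), when it is free in an abstraction typed with $n>0$, and when it is available in the body $M$ of a letrec.

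### 3.2. Operational Semantics

*Values* $V,W$ are variables, constants, $*$, abstractions, and pairs and injections of values. *Evaluation contexts* $E$ are obtained by nesting the frames $[\,]N$, $V[\,]$, $\langle[\,],N\rangle$, $\langle V,[\,]\rangle$, $\mathtt{inj}_b[\,]$, and the two let forms and the match form with a hole in place of $M$.

**Definition 3.3 (Reduction).** The following rules apply inside any evaluation context. The *silent* steps, written $\to$, have weight $1$:
$$
\begin{aligned}
(\lambda x.M)V&\to M[V/x], & \mathtt{let}\ \langle x_0,x_1\rangle=\langle V_0,V_1\rangle\ \mathtt{in}\ N&\to N[V_0/x_0,V_1/x_1],\\
\mathtt{let}\ {*}={*}\ \mathtt{in}\ N&\to N, & \mathtt{match}\ \mathtt{inj}_bV\ \mathtt{with}\ (x_d\mapsto N_d)_d&\to N_b[V/x_b],\\
U\,\mathtt{new}_\rho&\to\mathtt{new}_{U\rho U^\dagger}, & \mathtt{cmp}\langle\mathtt{new}_\rho,\mathtt{new}_{\rho'}\rangle&\to\mathtt{new}_{\rho\otimes\rho'},
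\end{aligned}
$$
$$
\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ N\ \to\ N[(\lambda x.\,\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ M)/f].
$$
The *measurement* steps come in pairs, one for each *outcome* $b$. The subscript is the weight:
$$
\mathtt{meas}^{n+1}_i\,\mathtt{new}_\rho\to_1\langle\bar b,\mathtt{new}_{\rho_b}\rangle\quad(n\ge1),\qquad
\mathtt{meas}^1_1\,\mathtt{new}_\rho\to_{\rho_b}\bar b.
$$
Dimensions must match in all quantum rules.

The frames impose a left-to-right order of evaluation. A term therefore has exactly one silent step, exactly one pair of measurement steps, or no step. Values have no step.

**Definition 3.4 (Big-step semantics).** Let $\beta_0(\bar0)=(1,0)$, $\beta_0(\bar1)=(0,1)$, and $\beta_0(M)=(0,0)$ for other $M$. Put
$$
\beta_{n+1}(M)=\sum_{M\to_pN}p\,\beta_n(N)
$$
if $M$ has a step, and $\beta_{n+1}(M)=\beta_0(M)$ otherwise. We write $M\downarrow(p,q)$ if $(p,q)=\sup_n\beta_n(M)$ in $[0,\infty]^2$.

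**Remark 3.5.** This spells out three conventions that the statement in [8] requires.

- A result persists at later stages $n$.
- The label on $\bar b$ is ignored, since $\mathtt{inj}_0^{!\top}*$ also has type $\mathtt{bit}$ and denotes true.
- Totals may exceed $1$, because both outcomes of a multi-qubit measurement have weight $1$ and the remaining qubits can be discarded.

**Definition 3.6 (Runs).** A *run* of $M$ is a finite reduction sequence from $M$ to some $\bar b$. Its *weight* is the product of the weights of its steps. Its *address* is the word $ub\in\{0,1\}^+$, where $u$ lists its measurement outcomes.

There is at most one run with a given address $w$. Let $o_M(w)$ be its weight, or $0$ if there is none. By induction on $n$, the pair $\beta_n(M)$ collects the weights of the runs of length at most $n$. Hence
$$
M\downarrow\Bigl(\sum_u o_M(u0),\ \sum_u o_M(u1)\Bigr).\tag{2}
$$

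## 4. The Category $\mathbf{PER}_{\mathcal Q}$

### 4.1. The Quantum Combinatory Algebra

**Definition 4.1 (The algebra $A_{\mathcal Q}$).** An element of $A_{\mathcal Q}$ is a matrix of quantum operations $a_{(y,n),(x,m)}:\mathrm{DM}_m\to\mathrm{DM}_n$, indexed by positions $x,y\in\mathbb N$ and dimensions $m,n$, such that
$$
\sum_{y,n}\operatorname{tr}\bigl(a_{(y,n),(x,m)}(\rho)\bigr)\le1\quad\text{for all }x,\ m\text{ and }\rho\in\mathrm{DM}_m.\tag{3}
$$
The order is entrywise, $\bot$ is the zero matrix, and $\odot$ is the matrix product. A fixed bijection $\mathbb N\cong\mathbb N+\mathbb N$ divides $a$ into four blocks, and application is
$$
a\,a'=a_{11}+\sum_{j\ge0}a_{12}\odot(a'\odot a_{22})^j\odot a'\odot a_{21}.
$$
The element $!a$ is block diagonal with countably many copies of $a$, along a fixed bijection $\mathbb N\cong\mathbb N\times\mathbb N$.

This is an affine linear combinatory algebra (Appendix A). Its category of PERs is $\mathbf{PER}_{\mathcal Q}$.

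**Lemma 4.2.** *Increasing sequences in $A_{\mathcal Q}$ have suprema, every expression is continuous in its variables, and $\bot a=\bot$.*

*Proof.* If $\rho\sqsubseteq\rho'$, the trace norm of $\rho'-\rho$ is $\operatorname{tr}\rho'-\operatorname{tr}\rho$. So an increasing sequence in $\mathrm{DM}_m$ converges. Its limit is its supremum, because the positive cone is closed. Complete positivity and the bounds on the finite partial sums in (3) pass to limits. Suprema in $A_{\mathcal Q}$ therefore exist and are entrywise limits.

Each entry of $aa'$ or $!a$ is a countable sum of finite composites of entries of $a$ and $a'$. Such composites are monotone and commute with limits. A countable sum is the supremum of its finite partial sums, and suprema commute. This gives continuity. The last claim is immediate from the formula for application. □

### 4.2. Fixed Points

A PER is *admissible* if it contains $(\bot,\bot)$ and is closed under suprema of increasing sequences of pairs. By Lemma 4.2, $X\multimap Y$ is admissible whenever $Y$ is.

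**Definition 4.3 (The operator fix).** Let $Y$ be admissible and let $h:\ !Y\boxtimes\,!X\to Y$ have code $a$. Put $a_0=\bot$. Let $a_{n+1}$ be the code that (1) assigns to
$$
!X\longrightarrow\ !X\boxtimes\,!X\longrightarrow\ !!X\boxtimes\,!X\xrightarrow{\,![a_n]\boxtimes\mathrm{id}\,}\ !Y\boxtimes\,!X\xrightarrow{\,h\,}Y.
$$
Then $\mathrm{fix}(h):\ !X\to Y$ is the arrow with code $\sup_na_n$.

The code $a_{n+1}$ is a fixed expression in $a$ and $a_n$, so the sequence increases. Admissibility of $!X\multimap Y$ shows that its supremum is a code, and that equivalent codes of $h$ give the same arrow. Taking suprema in $a_{n+1}\,!x=a(\mathsf P\,!(a_n\,!x)\,!x)$ gives, on points,
$$
\mathrm{fix}(h)(x)=h(\mathrm{fix}(h)(x),x).\tag{4}
$$

### 4.3. Quantum States and Trees

For $\rho\in\mathrm{DM}_{2^n}$, let $\mathsf Q_\rho\in A_{\mathcal Q}$ keep the position and act on states by $\tau\mapsto\rho\otimes\tau$. The PER $[\![n\text{-}\mathtt{qbit}]\!]$ is equality on these elements, so its points are the matrices $\rho$. In particular, the points of $S=[\![0\text{-}\mathtt{qbit}]\!]$ are the scalars $p\in[0,1]$, and $\mathsf Q_p$ is $p$ times the identity matrix.

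For a quantum operation $\mathcal E$, let $\mathsf Q_{\mathcal E}$ keep the position and act by $\mathcal E\otimes\mathrm{id}$. Then $\mathsf Q_{\mathcal E}\odot\mathsf Q_\rho=\mathsf Q_{\mathcal E(\rho)}$ and $\mathsf Q_\rho\odot\mathsf Q_{\rho'}=\mathsf Q_{\rho\otimes\rho'}$. The combinator $\mathsf A$ that wires its arguments in series, $\mathsf Axy=x\odot y$, thus supplies codes for quantum operations and for $\otimes$.

The result type is an admissible PER $R$ that carries a final coalgebra (Appendix A)
$$
r:R\xrightarrow{\ \cong\ }(\mathrm I+\mathrm I)\multimap(S\times R).
$$
We identify the points of $\mathrm I+\mathrm I$ with $0,1$, and call the points of $R$ *trees*. Write $r(t)(b)=(t(b),t/b)$, and define the *label* at a longer address by $t(bw)=(t/b)(w)$. Each map $t\mapsto t(w)$ is an arrow $R\to S$, being a composite of $r$, evaluations and projections.

Finality defines an arrow $\mathrm{mult}:S\boxtimes R\to R$, written $p\cdot t$, by
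$$
r(p\cdot t)(b)=\bigl(p\,t(b),\ p\cdot(t/b)\bigr).
$$
It also gives a tree $e_b$ with label $1$ at the one-letter address $b$ and $0$ elsewhere. The tree $\mathrm{node}(t_0,t_1)$ is defined by $r(\mathrm{node}(t_0,t_1))(b)=(0,t_b)$. These satisfy
$$
(p\cdot t)(w)=p\,t(w),\quad 1\cdot t=t,\quad
\mathrm{node}(t_0,t_1)(b)=0,\quad \mathrm{node}(t_0,t_1)(bw)=t_b(w).\tag{5}
$$
The first equation follows by induction on $w$. The second holds because $t\mapsto1\cdot t$ is an endomorphism of a final coalgebra.

## 5. Interpretation of Hoq

### 5.1. Types and Constants

Let $TX=(X\multimap R)\multimap R$ be the continuation monad. We put $[\![A\multimap B]\!]=[\![A]\!]\multimap T[\![B]\!]$, which is admissible. The remaining type formers are interpreted by $\mathrm I$, $!$, $\boxtimes$ and $+$.

Let $D_A$ be the set of points of $[\![A]\!]$. By §2.2, $D_{!A}=D_A$. An element of $D_A$ is thus built by pairing and tagging from $*$, density matrices and functions. We keep these forms disjoint, and let a function in $D_{A\multimap B}$ remember $A$ and $B$.

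A subtyping $A<:B$ is interpreted by a *coercion* $\iota:[\![A]\!]\to[\![B]\!]$. On points it is the identity at base types and acts componentwise on pairs and sums. On functions it is given by
$$
(\iota f)\,v\,k=f\,(\iota v)\,(k\circ\iota).\tag{6}
$$

**Definition 5.1 (Constants).** The points $[\![c]\!]\in D_{A_c}$ are $[\![\mathtt{new}_\rho]\!]=\rho$ and
$$
\begin{aligned}
[\![U]\!]\,\rho\,k&=k(U\rho U^\dagger), &
[\![\mathtt{meas}^{n+1}_i]\!]\,\rho\,k&=\mathrm{node}\bigl(k(0,\rho_0),\,k(1,\rho_1)\bigr)\quad(n\ge1),\\
[\![\mathtt{cmp}]\!]\,(\rho,\rho')\,k&=k(\rho\otimes\rho'), &
[\![\mathtt{meas}^1_1]\!]\,\rho\,k&=\mathrm{node}\bigl(\rho_0\cdot k(0),\,\rho_1\cdot k(1)\bigr).
\end{aligned}
$$

### 5.2. The Discounted Interpretation

In [8, §5.5] a derivation $\Pi$ of $\Delta\vdash M:A$ is interpreted by an arrow $[\![\Delta]\!]\to T[\![A]\!]$. Each rule combines the interpretations of its premises with fixed arrows, using the operations (1) and, for letrec, the operator fix.

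We make one change. Fix $s\in[0,1]$. The arrow that interprets an application of type $B$ is followed by
$$
([\![B]\!]\multimap R)\multimap m_s\ :\ T[\![B]\!]\to T[\![B]\!],\qquad\text{where } m_s(t)=s\cdot t.
$$
Call the result $[\![\Pi]\!]_s$. Since $m_1$ is the identity by (5), **$[\![\Pi]\!]_1$ is the interpretation of [8]**.

An arrow is determined by its action on points, so we give the clauses in that form. The structure maps of $!$ disappear by §2.2. The unit of $T$ sends $v$ to $k\mapsto k\,v$. The Kleisli extension of $h$ sends $z$ to $k\mapsto z(v\mapsto h\,v\,k)$. The strengths carry the remaining variables along.

**Definition 5.2 (Interpretation of derivations).** Below, $\gamma$ assigns a point to each variable of the context, and $k$ is an arrow from the type of the conclusion to $R$. A term stands for its given derivation, $\iota$ is the coercion in the last rule, and the subscript $s$ is omitted.
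$$
\begin{aligned}
[\![x]\!]\gamma\,k&=k(\iota(\gamma x))\\
[\![c]\!]\gamma\,k&=k(\iota[\![c]\!])\\
[\![*]\!]\gamma\,k&=k(*)\\
[\![\lambda x.M]\!]\gamma\,k&=k\bigl(v\mapsto[\![M]\!](\gamma,x\mapsto\iota v)\bigr)\\
[\![\mathtt{inj}_bM]\!]\gamma\,k&=[\![M]\!]\gamma\,\bigl(v\mapsto k(\kappa_bv)\bigr)\\
[\![\langle M,N\rangle]\!]\gamma\,k&=[\![M]\!]\gamma\,\bigl(v\mapsto[\![N]\!]\gamma\,(v'\mapsto k(v,v'))\bigr)\\
[\![MN]\!]\gamma\,k&=[\![M]\!]\gamma\,\bigl(f\mapsto[\![N]\!]\gamma\,(v\mapsto s\cdot(f\,(\iota v)\,k))\bigr)\\
[\![\mathtt{let}\ {*}=M\ \mathtt{in}\ N]\!]\gamma\,k&=[\![M]\!]\gamma\,\bigl(*\mapsto[\![N]\!]\gamma\,k\bigr)\\
[\![\mathtt{let}\ \langle x_0,x_1\rangle=M\ \mathtt{in}\ N]\!]\gamma\,k&=[\![M]\!]\gamma\,\bigl((v_0,v_1)\mapsto[\![N]\!](\gamma,x_0\mapsto v_0,x_1\mapsto v_1)\,k\bigr)\\
[\![\mathtt{match}\ M\ \mathtt{with}\ (x_b\mapsto N_b)_b]\!]\gamma\,k&=[\![M]\!]\gamma\,\bigl(\kappa_bv\mapsto[\![N_b]\!](\gamma,x_b\mapsto v)\,k\bigr)\\
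[\![\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ N]\!]\gamma\,k&=[\![N]\!](\gamma,f\mapsto g)\,k.
\end{aligned}
$$
In the last clause $g=\mathrm{fix}(h)(\gamma)$, where $h$ is the transpose of $[\![M]\!]$ in $x$. By (4),
$$
g\,v=[\![M]\!](\gamma,f\mapsto g,x\mapsto v)\quad\text{for all }v.\tag{7}
$$

For a derivation $\Pi$ of $\vdash M:\mathtt{bit}$, put $\mathrm{tree}_s(\Pi)=[\![\Pi]\!]_s\,\emptyset\,\mathrm{test}$, where $\mathrm{test}(b)=e_b$. The denotation relation of [8] is
$$
M\Downarrow\Bigl(\sum_u\mathrm{tree}_1(\Pi)(u0),\ \sum_u\mathrm{tree}_1(\Pi)(u1)\Bigr).\tag{8}
$$
We do not assume that this pair is independent of $\Pi$. That will follow from Theorem 6.6.

**Lemma 5.3 (Continuity in the discount).** *For every derivation $\Pi$ of $\vdash M:\mathtt{bit}$ and every address $w$,*
$$
\mathrm{tree}_1(\Pi)(w)=\sup_{s<1}\mathrm{tree}_s(\Pi)(w).
$$

*Proof.* Call a family of arrows indexed by $s\in[0,1]$ *continuous* if it has codes that depend continuously on $s$. Constant families are continuous. So is $m_s$, which has code $\mathsf B\,a\,(\mathsf{PQ}_s)$ for a code $a$ of mult.

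The operations (1) preserve continuous families by Lemma 4.2. So does fix: each $a_n$ in Definition 4.3 is an expression in $a$, and an increasing supremum of continuous functions is continuous. By induction on derivations, $[\![\Pi]\!]_s$ is a continuous family.

Composing with evaluation at test and with $t\mapsto t(w)$ gives a continuous family $\mathrm I\to S$. Its codes, applied to $\mathsf I$, are the elements $\mathsf Q_{p(s)}$ with $p(s)=\mathrm{tree}_s(\Pi)(w)$. Since $\mathsf Q_p$ is $p$ times the identity, $p(s)$ is continuous. □

## 6. Adequacy

### 6.1. Soundness

Fix $s\in[0,1]$. We relate points to closed values and trees to closed terms. Both relations are written $\lhd$ and read "describes".

For an environment $\gamma$ and a substitution $\sigma$ of closed values, $\gamma\lhd\sigma$ means $\gamma x\lhd\sigma x$ for each variable of the context. Bound variables are kept distinct from these variables.

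**Definition 6.1 (Descriptions).** On values, $\lhd$ is the least relation closed under the following rules.

- **(V1)** $*\lhd*$, and $[\![c]\!]\lhd c$ for each constant $c$.
- **(V2)** If $v\lhd V$ and $v'\lhd V'$, then $(v,v')\lhd\langle V,V'\rangle$ and $\kappa_bv\lhd\mathtt{inj}_bV$, with any label.
- **(V3)** Take a derivation of $\Delta,x:A\vdash M:B$, a subtyping $A'<:A$, and $\gamma\lhd\sigma$ on $\Delta$. Then $\bigl(v\mapsto[\![M]\!](\gamma,x\mapsto\iota v)\bigr)\lhd(\lambda x.M)\sigma$.
- **(V4)** Take a derivation of $\Delta,f:\,!(A\multimap B),x:A\vdash M:B$, and $\gamma\lhd\sigma$ on $\Delta$. If $g\in D_{A\multimap B}$ satisfies (7), then $g\lhd(\lambda x.\,\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ M)\sigma$.
- **(V5)** If $f\lhd V$ and $\iota$ is a coercion between function types, then $\iota f\lhd V$.

For $k:[\![A]\!]\to R$ and a closed evaluation context $E$, let $k\lhd E$ abbreviate
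$$
k\,v\lhd E[V]\quad\text{whenever }v\in D_A\text{ and }v\lhd V.
$$
On trees, $\lhd$ is the least relation closed under the following rules.

- **(T1)** $e_b\lhd\bar b$.
- **(T2)** If $M\to N$ is silent and $t\lhd N$, then $t\lhd M$.
- **(T3)** Let $f\in D_{A\multimap B}$, $v\in D_A$ and $k:[\![B]\!]\to R$. If $f\lhd V$, $v\lhd W$ and $k\lhd E$, then $s\cdot(f\,v\,k)\lhd E[VW]$.

The relation on values is complete before the one on trees is defined, so both are ordinary positive inductive definitions. The rules for functions only record where a function came from. In contrast to a logical relation, they require nothing of the way its applications evaluate.

A point that is not a function can arise only from (V1) or (V2). So a pair describes only pairs, with related components, and likewise for injections. The point $*$ describes only $*$, and a matrix $\rho$ describes only $\mathtt{new}_\rho$. We call this observation *inversion*.

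**Lemma 6.2 (Coercions).** *If $v\in D_A$, $v\lhd V$ and $A<:B$, then $\iota v\lhd V$.*

*Proof.* By induction on the subtyping. At base types $\iota v=v$. At $\boxtimes$ and $+$ use inversion, the induction hypothesis and (V2). At $\multimap$ use (V5). □

**Lemma 6.3 (Terms).** *For every derivation of $\Delta\vdash L:A$, if $\gamma\lhd\sigma$ and $k\lhd E$, then $[\![L]\!]\gamma\,k\lhd E[L\sigma]$.*

*Proof.* By induction on the derivation, for all $\gamma,\sigma,k,E$.

*Variables, constants, $*$ and abstractions.* The clause has the form $k\,v$. We have $v\lhd L\sigma$ by $\gamma\lhd\sigma$, (V1) or (V3), together with Lemma 6.2. Now use $k\lhd E$.

*$L=\mathtt{inj}_bM$.* By (V2), the continuation $v\mapsto k(\kappa_bv)$ describes $E[\mathtt{inj}_b[\,]]$. Apply the induction hypothesis for $M$.

*$L=\langle M,N\rangle$.* Let $v\lhd V$. By (V2), $v'\mapsto k(v,v')$ describes $E[\langle V,[\,]\rangle]$. The induction hypothesis for $N$ gives
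$$
[\![N]\!]\gamma\,(v'\mapsto k(v,v'))\lhd E[\langle V,N\sigma\rangle].
$$
Thus the continuation passed to $[\![M]\!]$ describes $E[\langle[\,],N\sigma\rangle]$. Apply the induction hypothesis for $M$.

*$L=MN$.* Let $f\lhd V$. By Lemma 6.2 and (T3), $v\mapsto s\cdot(f\,(\iota v)\,k)$ describes $E[V[\,]]$. By the induction hypothesis for $N$, the continuation passed to $[\![M]\!]$ describes $E[[\,]\,N\sigma]$. Apply the induction hypothesis for $M$.

*The two lets and match.* Write $L\sigma=F[M\sigma]$, where $F$ is a frame. Let $v\lhd V$ with $v$ of the type of $M$. By inversion, $V$ has the same outer form as $v$, with related components. Hence there is a silent step $E[F[V]]\to E[N\sigma']$, where $N$ is the body or the selected branch and $\sigma'$ extends $\sigma$ by the components of $V$. The continuation passed to $[\![M]\!]$ sends $v$ to $[\![N]\!]\gamma'k$, where $\gamma'\lhd\sigma'$ is the corresponding extension of $\gamma$. By the induction hypothesis for $N$ and (T2), this continuation describes $E[F]$. Apply the induction hypothesis for $M$.

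*$L=\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ N$.* Put $G=(\lambda x.\,\mathtt{letrec}\ f\,x=M\ \mathtt{in}\ M)\sigma$. By (7) and (V4), $g\lhd G$. The induction hypothesis gives $[\![N]\!](\gamma,f\mapsto g)\,k\lhd E[N\sigma[G/f]]$. Now use (T2). □

**Lemma 6.4 (Calls).** *Under the hypotheses of (T3), one of the following holds.*

1. *There is a silent step $E[VW]\to N$ with $f\,v\,k\lhd N$.*
2. *There are measurement steps $E[VW]\to_{p_b}N_b$ and trees $t_b\lhd N_b$, for $b=0,1$, such that $f\,v\,k=\mathrm{node}(p_0\cdot t_0,\,p_1\cdot t_1)$.*

*Proof.* By induction on the derivation of $f\lhd V$, for all $v,W,k,E$.

*(V1).* By inversion, $W$ is $\mathtt{new}_\rho$ with $v=\rho$, or a pair of such values in the case of $\mathtt{cmp}$. The dimensions match because $v\in D_A$. Compare Definitions 3.3 and 5.1, and use $k\lhd E$. For $U$ and $\mathtt{cmp}$ we obtain the first alternative. For $\mathtt{meas}^{n+1}_i$ with $n\ge1$ we obtain the second, with $p_b=1$ and $t_b=k(b,\rho_b)$. For $\mathtt{meas}^1_1$ we obtain the second, with $p_b=\rho_b$ and $t_b=k(b)$.

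*(V3).* We have $E[VW]\to E[M\sigma[W/x]]$. By Lemmas 6.2 and 6.3, this reduct is described by $[\![M]\!](\gamma,x\mapsto\iota v)\,k=f\,v\,k$.

*(V4).* Write $g$ for the function, and $f$ for the recursive variable. There are two silent steps
$$
E[VW]\to E[\mathtt{letrec}\ f\,x=M\sigma\ \mathtt{in}\ M\sigma[W/x]]\to E[M\sigma[V/f,W/x]].
$$
Since $g\lhd V$ and $v\lhd W$, Lemma 6.3 and (7) show that $g\,v\,k$ describes the last term. By (T2) it describes the middle one.

*(V5).* Here $f=\iota f'$ with $f'\lhd V$, and $f\,v\,k=f'\,(\iota v)\,(k\circ\iota)$ by (6). Lemma 6.2 gives $\iota v\lhd W$ and $k\circ\iota\lhd E$. Apply the induction hypothesis to $f'$. □

### 6.2. Removing the Discount

**Proposition 6.5.** *Let $t\lhd M$ and let $w$ be an address.*

1. *If $M$ has a run with address $w$, then $t(w)=s^j\,o_M(w)$ for some $j\in\mathbb N$.*
2. *Otherwise $t(w)\le s^j$ for every $j\in\mathbb N$.*

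*Proof.* A silent step is the only step of its source. Taking it preserves the addresses and weights of runs and does not lengthen them. We may therefore remove the final uses of (T2) from the derivation of $t\lhd M$. By Lemma 6.4, one of three cases remains.

- **(a)** $M=\bar b$ and $t=e_b$.
- **(b)** $M\to N$ silently and $t=s\cdot t'$, with $t'\lhd N$.
- **(c)** $M\to_{p_b}N_b$ by a measurement and $t=s\cdot\mathrm{node}(p_0\cdot t_0,p_1\cdot t_1)$, with $t_b\lhd N_b$.

In case (a), $t(w)=o_M(w)$, and both claims hold. In case (c) with a one-letter address $w$, there is no run with that address and $t(w)=0$, so both claims hold again.

In the remaining cases, (5) gives a step $M\to_pN$, a tree $t'\lhd N$ and an address $w'$ such that
$$
t(w)=s\,p\,t'(w').\tag{9}
$$
In (b) we take $p=1$ and $w'=w$. In (c) we write $w=bw'$ and take the step with outcome $b$. Either way, a run of $M$ with address $w$ is exactly this step followed by a run of $N$ with address $w'$.

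Claim 1 follows from (9) by induction on the length of the run. Claim 2 follows by induction on $j$, for all $t,M,w$ at once. For $j=0$, every label is at most $1$. For the inductive step, $N$ has no run with address $w'$, so $t(w)\le s\,t'(w')\le s^{j+1}$. □

**Theorem 6.6 (The tree of a program).** *For every derivation $\Pi$ of $\vdash M:\mathtt{bit}$ and every address $w$,*
$$
\mathrm{tree}_1(\Pi)(w)=o_M(w).
$$

*Proof.* By inversion and (T1), $\mathrm{test}\lhd[\,]$. Lemma 6.3 then gives $\mathrm{tree}_s(\Pi)\lhd M$, for the relation belonging to each $s$.

If $M$ has a run with address $w$, apply Proposition 6.5(1) with $s=1$.

If it has none, Proposition 6.5(2) gives $\mathrm{tree}_s(\Pi)(w)=0$ for all $s<1$. By Lemma 5.3, $\mathrm{tree}_1(\Pi)(w)=0=o_M(w)$. □

**Corollary 6.7 (Adequacy).** *For every closed Hoq term $M$ of type $\mathtt{bit}$, the pair in (8) is independent of the typing derivation, and*
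$$
M\downarrow(p,q)\iff M\Downarrow(p,q).
$$

*Proof.* By Theorem 6.6, the sums in (2) and (8) agree term by term. □

## 7. Conclusions and Future Work

Adequacy of the Hasuo–Hoshino model follows from one soundness argument, carried out with a discount, and one passage to the limit. Section 6 uses only the fixed-point equation (7) for recursion. The construction of fix as a supremum matters through Lemma 5.3, which is what excludes the unwanted solutions of that equation.

The invariant is not defined by recursion on types. It is therefore natural to try the method on languages with recursive types, where even the existence of a logical relation needs proof. We leave this open.

## Appendix A. Existence of the Model

We check the two existence claims of §4. The constructions are those of [8], and neither involves the language.

**The algebra.** Allow arbitrary countable sets of positions in Definition 4.1. By homogeneity, (3) says that the total outgoing trace is at most the incoming trace, so it is preserved by $\odot$. Sums of positive matrices can be rearranged, so we obtain a category, with disjoint union as its tensor.

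Call a countable family of arrows summable when its entrywise sum satisfies (3). Composition distributes over these sums. The block injections and projections satisfy $\pi_i\odot\kappa_i=\mathrm{id}$, $\pi_j\odot\kappa_i=0$ for $i\ne j$, and $\sum_i\kappa_i\odot\pi_i=\mathrm{id}$. This is a unique decomposition category. Such a category is traced by the execution formula $a_{11}+\sum_ja_{12}\odot a_{22}^j\odot a_{21}$, provided this sum always exists [7]. Here it does: by induction on $j$, the trace that has exited within $j$ rounds plus the trace still in the loop is at most the incoming trace.

The functor $F=\mathbb N\times(-)$ takes block-diagonal copies. It commutes with composition and sums, and hence with the execution formula. The functors $FF$, $\mathrm{Id}$, $F+F$ and $\emptyset$ are monoidal natural retracts of $F$, by maps that act only on copy indices. The sets $\mathbb N+\mathbb N$, $\emptyset$ and $F\mathbb N$ are retracts of $\mathbb N$.

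These data are a *GoI situation* with reflexive object $\mathbb N$. By [1], the endomorphisms of the reflexive object of a GoI situation form a linear combinatory algebra; here its operations are those of Definition 4.1. The affine combinator $\mathsf K$ wires the result to the first argument and leaves the second unconnected.

**The result type.** Write $\dot{\mathsf P}xy$ and $(x_i)_i$ for block-diagonal matrices. These constructions and the extraction of their blocks are continuous, and they send zero matrices to zero. In the functor
$$
H=(\mathrm I+\mathrm I)\multimap(S\times-),
$$
the product is implemented by letting $\dot{\mathsf P}k(\dot{\mathsf P}lu)$ represent the pair $([ku],[lu])$. By Lemma 4.2, this product preserves admissibility. The PER $S$ is admissible, and so is the terminal object $Z=\{(\bot,\bot)\}$. Hence every $H^iZ$ is admissible.

Let $R$ be the limit of $Z\leftarrow HZ\leftarrow H^2Z\leftarrow\cdots$ in which $\dot{\mathsf P}(k_i)_i\,u$ represents the compatible family $([k_iu])_i$. A cone with codes $a_i$ factors through it by $\lambda y.\dot{\mathsf P}(a_i)_i\,y$. Both $S\times-$ and the right adjoint $(\mathrm I+\mathrm I)\multimap-$ preserve limits of chains. So $R$ carries a final $H$-coalgebra.

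Continuity and the admissibility of each $H^iZ$ show that $R$ is closed under suprema. Finally, $\bot a=\bot=\dot{\mathsf P}\bot\bot=\mathsf Q_0$. By induction on $i$, the element $\bot$ therefore represents in $H^iZ$ the tree of depth $i$ with all labels zero. These trees form a compatible family, so $(\bot,\bot)\in R$. Thus $R$ is admissible.
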